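# Optimal convergence of the Crank–Nicolson scheme for the Gross–Pitaevskii equation in a white-noise trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Crank–Nicolson–Hermite scheme for the cubic Gross–Pitaevskii equation with a harmonic potential perturbed by white noise in time. Poncet proved that a modified scheme converges in probability in $\Sigma^k$, with every order below one, for data in $\Sigma^{k+12}$ and $K\simeq\tau^{-1/4}$ modes. We prove order one for the unmodified scheme, uniformly in time, for data in $\Sigma^{k+6}$. We show that this regularity is optimal. For sufficiently smooth data no CFL condition is needed. In dimensions one and two the rate holds in every $L^p(\Omega)$, $p<\infty$.

## 1. Introduction

### 1.1 Setting

Let $d\le3$ and $\lambda\in\{-1,0,1\}$. Put $A=-\Delta+|x|^2$ and $B=|x|^2$, and let $W$ be a real Brownian motion. Consider
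$$
i\,du=(Au+\lambda|u|^2u)\,dt+Bu\circ dW,\qquad u(0)=u_0,\qquad x\in\mathbb R^d. \tag{1.1}
$$
We write $\|\cdot\|$ and $|\cdot|_\infty$ for the $L^2$ and $L^\infty$ norms in space. The space $\Sigma^j$ has norm $\|f\|_j=\|A^{j/2}f\|$. For integers $j\ge0$ this is equivalent to $\|f\|_{H^j}+\||x|^jf\|$.

Throughout, $s\ge2$ and $k\ge0$ are integers, and $u_0\in\Sigma^s$ is deterministic. Equation (1.1) has a unique maximal adapted solution in $C([0,T^*);\Sigma^s)$. It conserves $\|u\|$, and $\|u(t)\|_s$ is unbounded near $T^*$ if $T^*<\infty$ (see also Section 4). For $\lambda\ge0$ one has $T^*=\infty$ almost surely ([dBF] and [P, Proposition 1]).

Let $\tau=T/N\le1$, $t_n=n\tau$, $u_n=u(t_n)$ and $w_n=W(t_{n+1})-W(t_n)$. Let $V_K$ be the span of the tensor Hermite functions with all indices less than $K$, and let $P$ be the orthogonal projection onto it. We allow $K=\infty$, with $V_\infty=L^2$. The scheme is $\phi^0=Pu_0$ and
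$$
\phi^{n+1}-\phi^n=-iH_n\frac{\phi^n+\phi^{n+1}}2-i\lambda\tau Pg(\phi^n,\phi^{n+1}),\qquad H_n=\tau A+w_nPBP, \tag{1.2}
$$
where $g(v,v')=\frac14(|v|^2+|v'|^2)(v+v')$ is the Delfour–Fortin–Payre nonlinearity.

For $K=\infty$, the finite Hermite sums are analytic vectors for $H_n$, so $H_n$ is essentially self-adjoint on them by Nelson's theorem. Put
$$R_n=(1+\tfrac i2H_n)^{-1},\qquad S_n=2R_n-1.$$
Then $S_n$ is unitary and $R_n=S_nR_n^*$.

We solve (1.2) by the usual iteration
$$
\psi\longmapsto S_n\phi^n-i\lambda\tau R_nPg(\phi^n,\psi), \tag{1.3}
$$
started at $\phi^n$. Step $n$ *succeeds* if the iterates lie in $\Sigma^2$ and converge there. The limit $\phi^{n+1}$ then solves (1.2), and $\|\phi^{n+1}\|=\|\phi^n\|$. If the step fails, we set $\phi^{n+1}=\phi^n$ for definiteness. The error is
$$\mathcal E_k=\max_{n\le N}\|\phi^n-u(t_n)\|_k .$$

### 1.2 Previous results

To my knowledge, the best convergence theorem for (1.1) is Poncet's [P, Theorem 1]. He modifies (1.2) in three ways:

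- the scheme is stopped at the first large Brownian increment;
- the nonlinearity is cut off at a level $L(\tau)$, which is not explicit;
- $PBP$ is replaced by a smoothly tapered operator.

For $\lambda=1$, $u_0\in\Sigma^{k+12}$ and $K\simeq\tau^{-1/4}$, he proves
$$
\max_{n\le N}\mathbb P\big(\|\phi^n-u(t_n)\|_k\ge C\tau^\alpha\big)\to0\qquad\text{for every }\alpha<1 .
$$
The same statement for the unmodified scheme with $K=\infty$ is his Claim 2, which he leaves open.

Related work treats other noises. Order one in probability is known for a quadratic potential with additive noise [HMZ]. Strong rates have been obtained through exponential integrability for the one-dimensional cubic equation with spatially regular noise [CHLZ], for nonlocal nonlinearities [BC], and recently for the midpoint scheme for stochastic KdV [LNL]. These results do not cover the noise $|x|^2u\circ dW$, whose operator is as strong as $A$ and does not commute with it.

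### 1.3 New results

Set
$$
h=\tau+K^{-1},\qquad K_*=\min(K,\tau^{-3/2}),
$$
$$
\varepsilon_k=\tau^{\min(1,(s-k)/6)}+K^{-(s-k)/2}+\tau^{s/4}K_*^{k/2}.
$$
When $K\lesssim\tau^{-1/2}$, the third term is dominated by the first. We assume throughout that
$$
\tau^{s/4}K_*\le C_0 \tag{H}
$$
for a fixed $C_0\ge1$. **For $s\ge6$ this holds for every $K\le\infty$.** For all $s\geq2$ it holds when $K\le C_0\tau^{-1/2}$.

Define
$$
\Theta=\sup_{t\le T}\|u(t)\|_s+\exp\int_0^T|u(t)|_\infty^2\,dt,
$$
with $\Theta=\infty$ if $T^*\le T$.

**Theorem 1 (error bound).** There are constants $a\ge1$ and $C_p$, depending only on $d,s,T,C_0$ and, for $C_p$, on $p<\infty$, with the following property. Let $L\ge2$ and $h\le L^{-a}$. Outside an event of probability at most $C_pL^{-p}$, the inequality $\Theta<L$ implies that every step succeeds, that $\max_n\|\phi^n\|_2\le L^a$, and that
$$
\mathcal E_k\le L^a\varepsilon_k\qquad(0\le k\le s-2).
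$$

Let $Q$ be the positive ground state of $\Delta Q+Q^3=Q$ on $\mathbb R^2$.

**Theorem 2 (strong convergence).** Let $d\le2$. If $d=2$ and $\lambda=-1$, assume $\|u_0\|<\|Q\|$. Then $\Theta$ has finite moments of all orders, and for every $p<\infty$,
$$
\|\mathcal E_k\|_{L^p(\Omega)}\le C\varepsilon_k ,
$$
with $C$ independent of $\tau$ and $K$. For $k=0$ no further condition is needed. For $1\le k\le s-2$ we require $K\le\tau^{-m}$, where $m\geq1$ is arbitrary but fixed.

**Corollary 3 (order one).** We have $\varepsilon_k\lesssim\tau$ in each of the following cases.

| Regularity $s$ | Number of modes $K$ |
|---|---|
| $k+6$ | $\tau^{-1/3}\lesssim K\lesssim\tau^{-1/2-1/k}$, with no upper bound if $k\le1$ |
| $\max(k+6,\,3k+4)$ | any $K\gtrsim\tau^{-1/3}$, including $K=\infty$ |
| $k+8$ | $K\simeq\tau^{-1/4}$, as in [P] |

In these cases, for all $d\le3$,
$$
\lim_{C\to\infty}\limsup_{\tau\to0}\mathbb P(T<T^*,\ \mathcal E_k>C\tau)=0 .
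$$
Almost surely on $\{T<T^*\}$, all steps succeed for large $N$, and $\mathcal E_k=O(\tau^\alpha)$ for every $\alpha<1$. Under the hypotheses of Theorem 2, $\|\mathcal E_k\|_{L^p(\Omega)}=O(\tau)$.

**Theorem 4 (optimality).** Let $K\ge\tau^{-1/3}$ and let $\tau$ be small. There is $c>0$, independent of $\tau$ and $K$, such that the following hold.

(a) If $2\le s-k\le6$, then for each $\lambda$ and $\tau$ there is $u_0$ with $\|u_0\|_s=1$ and
$$\mathbb P\big(T<T^*,\ \mathcal E_k\ge c\tau^{(s-k)/6}\big)\ge c.$$

(b) If $\lambda=0$, there is a fixed Hermite function $u_0$ with $\|\mathcal E_0\|_{L^2(\Omega)}\ge c\tau$.

So order one, uniformly on bounded sets of data, requires $s\ge k+6$. The term $K^{-(s-k)/2}$ is also necessary, since it is the size of the initial projection error on the unit ball of $\Sigma^s$.

The second row of the table gives the convergence asserted in Poncet's Claim 2 for $k\le4$. For larger $k$ it gives it with $3k+4$ in place of $k+12$. Solvability of the scheme is obtained with high probability, and almost surely for large $N$. I do not claim that the third term of $\varepsilon_k$ is optimal, and I do not obtain an $L^p(\Omega)$ rate for the nonlinear equation when $d=3$.

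**Method.** The main new step is Proposition 6. It exhibits a $\tau$-dependent norm in which the linear Crank–Nicolson step is stable in mean for every $K$. At high frequencies its proof uses spectral averaging, an idea from the theory of random Schrödinger operators (Kotani; Simon–Wolff [SW]). We split the local error into a centred part and a smaller remainder, as in Milstein's theory. For Theorem 2 we follow the exponential integrability strategy of [CHLZ]. The integrability itself comes from the lens transform (Niederer; Carles [C]) and from Dodson's theorems.

Constants $C$ never depend on $\tau$, $K$ or $L$, and depend on $p$ only when this is indicated. We write $\mathbb E_n=\mathbb E[\,\cdot\,|\mathcal F_{t_n}]$.

## 2. Commutators and norms

### 2.1 Commutators

Let $\mathfrak a_l=(x_l+\partial_l)/\sqrt2$, $B_-=\frac12\sum_l\mathfrak a_l^2$ and $B_+=B_-^*$. Then
$$
B=\tfrac12A+B_++B_-,\qquad [A,B_\pm]=\pm4B_\pm,\qquad[B_-,B_+]=\tfrac12A,\qquad\|B_\pm f\|\le C\|Af\|.
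$$
Thus $B_\pm$ shift the eigenvalue of $A$ by $\pm4$, and $B:\Sigma^{j+2}\to\Sigma^j$ is bounded for all real $j$. Also $B_-V_K\subset V_K$.

For a function $q$, put $q_1(\mu)=q(\mu+4)-q(\mu)$ and $q_2=(q_1)_1$. We identify such functions with the corresponding functions of $A$. The relations above give
$$
\begin{aligned}
[B,q]&=q_1B_--B_+q_1,\\
[A,[B,q]]&=-4(q_1B_-+B_+q_1),\\
[B,[B,q]]&=-2(q_1B_-+B_+q_1)-Aq_1+q_2B_-^2+B_+^2q_2-2B_+q_2B_- .
\end{aligned}\tag{2.1}
$$

### 2.2 The stability norm

Let $\ell(\mu)=\mu/(1+\sqrt\tau\mu)$. For integers $0\le j\le s$ define the Hilbert norm
$$
\mathcal N_j(f)^2=\|\ell(A)^{j/2}f\|^2+\tau^j\|f\|_j^2,
$$
with inner product $(\cdot,\cdot)_j$. Clearly $\mathcal N_j(f)\le\sqrt2\|f\|_j$ and $\mathcal N_j\le C\mathcal N_s$.

For $f\in V_K$ we have
$$
\|f\|_j\le C\mathcal N_j(f)+C\tau^{s/4}K_*^{j/2}\mathcal N_s(f). \tag{2.2}
$$
To see this, note that the eigenvalues $\mu$ of $A$ on $V_K$ are at most $2dK$, and consider three ranges.

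- If $\mu\le\tau^{-1/2}$, then $\mu\le2\ell(\mu)$.
- If $\tau^{-1/2}<\mu\le\tau^{-3/2}$, then $\mu^j\le CK_*^j\le CK_*^j\tau^{s/2}\ell(\mu)^s$.
- If $\mu>\tau^{-3/2}$, then $\mu^j\le\tau^{-3j/2}\tau^{s/2}(\tau\mu)^s\le CK_*^j\tau^{s/2}(\tau\mu)^s$.

In particular, (H) gives
$$
\|f\|_2\le C\mathcal N_s(f)\qquad(f\in V_K). \tag{2.3}
$$
We also use Agmon's inequality in the form
$$
|f|_\infty\le C\|f\|^{1/4}\|f\|_2^{3/4}. \tag{2.4}
$$

**Lemma 5.** For $0\le j\le s$,
$$
\mathcal N_j(fv)\le C\big(|f|_\infty\mathcal N_j(v)+|v|_\infty\mathcal N_j(f)\big), \tag{2.5}
$$
$$
\mathcal N_j(fv)\le C\big(|f|_\infty\mathcal N_j(v)+\|f\|_{j+2}\|v\|\big). \tag{2.6}
$$
Both also hold with $\|\cdot\|_j$ in place of $\mathcal N_j$.

*Proof.* Assume $j\ge1$, the case $j=0$ being trivial. For $\|\cdot\|_j$, (2.5) is Moser's inequality. Inequality (2.6) follows from Leibniz's rule, interpolation in $L^\infty$ and in $L^2$, and the embedding $H^{j+2}\subset W^{j,\infty}$.

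It remains to treat $\|\ell^{j/2}\cdot\|$, which is at most $\min(\|\cdot\|_j,\tau^{-j/4}\|\cdot\|)$. Put $J=1-(1-e^{-\sqrt\tau A})^j$. Since $e^{-tA}$ contracts $L^\infty$, we have $|Jf|_\infty\le2^j|f|_\infty$. The spectral theorem gives
$$
\|Jf\|_j+\tau^{-j/4}\|(1-J)f\|\le C\|\ell^{j/2}f\|.
$$
For (2.5), write $fv=Jf\,Jv+[(f-Jf)v+Jf\,(v-Jv)]$. For (2.6), write $fv=f\,Jv+[f\,(v-Jv)]$. In each case estimate the first term in $\|\cdot\|_j$ and the bracket in $\tau^{-j/4}\|\cdot\|$. ∎

Suppose $m$ bounds the sup norms of $v,v',e,e'$. Expanding $g$ into cubic monomials gives
$$
\mathcal N_s(g(v,v'))\le Cm^2\big(\mathcal N_s(v)+\mathcal N_s(v')\big) \tag{2.7}
$$
and, for $k\le s-2$,
$$
\begin{aligned}
\mathcal N_k\big(g(v+e,v'+e')-g(v,v')\big)\le{}&Cm^2\big(\mathcal N_k(e)+\mathcal N_k(e')\big)\\
&+C\mathbf 1_{k\ge1}\,m(\|v\|_s+\|v'\|_s)(\|e\|+\|e'\|).
\end{aligned}\tag{2.8}
$$
For (2.8), apply (2.6) with $f$ the product of the factors coming from $v,v'$, and apply (2.5) to the remaining factors.

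## 3. Stability without a CFL condition

In the proofs we use $\tilde w_n=w_n\mathbf 1_{\{|w_n|\le\tau^{1/3}\}}$. It satisfies
$$
\mathbb P(\exists n:\tilde w_n\ne w_n)\le2Ne^{-\tau^{-1/3}/2}\le C_p\tau^p. \tag{3.1}
$$
**From now on $H_n,R_n,S_n$ are built from $\tilde w_n$.** The sequence $\phi^n$ is still the one defined with $w_n$.

**Proposition 6.** Let $\tau$ be small, $K\le\infty$, $0\le j\le s$, and let $y,z\in V_K\cap\Sigma^j$ be deterministic. Put $\Gamma_n(y,z)=(S_ny,S_nz)_j-(y,z)_j$.

1. The operators $R_n,R_n^*,S_n,S_n^{-1}$ have norm at most $2$ for $\|\cdot\|_j$ and for $\mathcal N_j$.
2. $|\Gamma_n(y,z)|\le C|\tilde w_n|\,\mathcal N_j(y)\mathcal N_j(z)$.
3. $\mathbb E\,\Gamma_n(y,y)\le C\tau\,\mathcal N_j(y)^2$.

*Proof.* First let $K<\infty$ and work on $V_K$. Write $B_K=PBP$ and $H_w=\tau A+wB_K$, and define $R_w,S_w$ accordingly.

*Step 1: conjugation by weights.* Let $\omega>0$ satisfy $|\mu\omega'(\mu)|\le C\omega(\mu)$. Then $\omega(\mu+4)/\omega(\mu)$ and its reciprocal are $1+O(1/\mu)$. Hence $\omega B_K\omega^{-1}-B_K$ is bounded on $L^2$, uniformly in $K$. Since $\|R_w\|\le1$, a Neumann series gives, for small $|w|$,
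$$
\|\omega R_w\omega^{-1}-R_w\|+\|\omega R_w^*\omega^{-1}-R_w^*\|\le C|w|. \tag{3.2}
$$
This applies, uniformly in $\tau$, to $\omega=\mu^{j/2}$, $\ell^{j/2}$ and $\ell^{j/2}/\mu$. As $S_w=2R_w-1$ is unitary, assertions 1 and 2 follow.

Assertion 3 is trivial for $j=0$, so let $j\ge1$. For Hermitian $X$, expanding $S_w=(1-\frac i2H_w)R_w$ and $1=(1+\frac i2H_w)R_w$ gives
$$
S_w^*XS_w-X=R_w^*\,i[H_w,X]\,R_w. \tag{3.3}
$$
Let $\Gamma^{\rm lo}(w)$ and $\Gamma^{\rm hi}(w)$ be the values of this form at $y$ for $X=\ell^j$ and $X=(\tau A)^j$. Their sum at $w=\tilde w_n$ is $\Gamma_n(y,y)$.

*Step 2: the weight $q=\ell^j$.* Put $\omega=q^{1/2}$ and $Y=i[B_K,q]$. We have
$$
0\le q_1(\mu)\le\frac{Cq(\mu)}{\mu(1+\sqrt\tau\mu)},\qquad|q_2(\mu)|\le\frac{Cq(\mu)}{\mu^2}.
$$
By (2.1), for $z,z'\in V_K$,
$$
|\langle Yz,z'\rangle|\le C\tau^{-1/2}\|\omega z\|\,\|A^{-1}\omega z'\|, \tag{3.4}
$$
$$
|\langle[A,Y]z,z\rangle|+|\langle[B,[B,q]]z,z\rangle|\le C\|\omega z\|^2. \tag{3.5}
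$$

The sharp cutoff produces a boundary term with a favourable sign. Let $z_+=(1-P)B_+z$. Then $(1-P)Bz=z_+$ and $(1-P)[B,q]z=-q_1(A-4)z_+$. Hence
$$
\begin{aligned}
\langle i[B_K,Y]z,z\rangle&=-2\operatorname{Re}\langle P[B,q]z,PBz\rangle\\
&=-\langle[B,[B,q]]z,z\rangle-2\langle q_1(A-4)z_+,z_+\rangle\le C\|\omega z\|^2.
\end{aligned}\tag{3.6}
$$

Write $Y[z]=\langle Yz,z\rangle$. By (3.3), $\Gamma^{\rm lo}(w)=wY[R_wy]$, so
$$
\Gamma^{\rm lo}(w)+\Gamma^{\rm lo}(-w)=w\big(Y[R_wy]-Y[R_w^*y]\big)+w\big(Y[R_w^*y]-Y[R_{-w}y]\big).
$$
Since $R_w=S_wR_w^*$, a second use of (3.3) shows that the first term is $w\langle i[H_w,Y]z,z\rangle$ with $z=R_wR_w^*y$. By (3.2), (3.5) and (3.6), it is at most $C(\tau|w|+w^2)\|\omega y\|^2$.

For the second term use $R_w^*-R_{-w}=i\tau R_{-w}AR_w^*$. By (3.2),
$$\|A^{-1}\omega(R_w^*-R_{-w})y\|\le C\tau\|\omega y\|.$$
By (3.4), the second term is therefore at most $C\sqrt\tau|w|\,\|\omega y\|^2$. The law of $\tilde w_n$ is symmetric, so
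$$\mathbb E\,\Gamma^{\rm lo}(\tilde w_n)\le C\tau\|\omega y\|^2.$$

*Step 3: smoothing on average.* We claim that
$$
\mathbb E\big(|\tilde w_n|\,\|R_nz\|^2\big)\le C\sqrt\tau\,\langle(1+\tau A)^{-1}z,z\rangle\qquad(z\in V_K). \tag{3.7}
$$
The matrix $B_K$ is positive definite, and
$$B_K^{1/2}R_wB_K^{1/2}=(Z+iw/2)^{-1},\qquad Z=B_K^{-1/2}(1+\tfrac i2\tau A)B_K^{-1/2}.$$
The spectrum of $Z$ lies in the open right half-plane, so $\int_{-r}^r(Z+iw/2)^{-1}dw\to2\pi I$ as $r\to\infty$. Since $R_w^*R_w=\frac12(R_w+R_w^*)$, this gives
$$
\int_{\mathbb R}\|R_wB_Kv\|^2\,dw=2\pi\langle B_Kv,v\rangle. \tag{3.8}
$$
Let $v=(1+\tau A+\sqrt\tau B_K)^{-1}z$. Then
$$
R_wz=R_w(1+H_w)v+(\sqrt\tau-w)R_wB_Kv,\qquad\|R_w(1+H_w)\|\le3.
$$
The density $p_\tau$ of $w_n$ satisfies $|w|(\sqrt\tau-w)^2p_\tau(w)\le C\tau$. By (3.8), the left side of (3.7) is at most
$$
C\sqrt\tau\big(\|v\|^2+\sqrt\tau\langle B_Kv,v\rangle\big)\le C\sqrt\tau\,\langle v,z\rangle .
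$$
Since $(1+\tau A+\sqrt\tau B_K)^{-1}\le(1+\tau A)^{-1}$, claim (3.7) follows.

*Step 4: the weight $(\tau A)^j$.* Put $z=(\tau A)^{j/2}y$. By (3.3), (2.1) and (3.2),
$$
|\Gamma^{\rm hi}(w)|\le C|w|\,\|(\tau A)^{j/2}R_wy\|^2\le C|w|\,\|R_wz\|^2+C|w|^3\|z\|^2.
$$
In view of (3.7), it remains to check that
$$
\sqrt\tau\,\frac{(\tau\mu)^j}{1+\tau\mu}\le C\tau\big(\ell(\mu)^j+(\tau\mu)^j\big).
$$
For $\mu\le\tau^{-1/2}$, the left side is at most $\tau(2\ell)^j$. For $\mu>\tau^{-1/2}$, it is at most $2\tau\ell\,(\tau\mu)^{j-1}$, and Young's inequality applies. This proves assertion 3 for finite $K$.

*Step 5: $K=\infty$.* On any fixed finite Hermite sum, $P(\tau A+wB)P$ agrees with $\tau A+wB$ for large $K$. These sums form a core, so the resolvents converge strongly in $L^2$. On such sums, (3.2) with $\omega=\mu^{(s+1)/2}$ upgrades the convergence to $\Sigma^s$. The three assertions pass to the limit by dominated convergence, and extend by density. ∎

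We combine this with a discrete stochastic Gronwall argument. Fix $j\le s$ and write $\mathcal N=\mathcal N_j$.

**Lemma 7.** Let $y^0\in V_K\cap\Sigma^j$ be deterministic and let
$$y^{n+1}=S_n(y^n+\xi_n+r_n),$$
where $\xi_n,r_n\in V_K\cap\Sigma^j$ are $\mathcal F_{t_{n+1}}$-measurable. Suppose that $p\ge4$, $\mathbb E_n\xi_n=0$, and
$$
\|\mathcal N(\xi_n)\|_{L^p}\le\sqrt\tau\,\delta,\qquad\mathcal N(r_n)\le\tau b_n\mathcal N(y^n)+\zeta_n,\qquad\|\zeta_n\|_{L^p}\le\tau\delta .
$$
Here $b_n$ is $\mathcal F_{t_n}$-measurable, $0\le\tau b_n\le1$, and $\tau\sum_nb_n\le\bar b$ for a constant $\bar b$. Then
$$
\big\|\max_n\mathcal N(y^n)\big\|_{L^p}\le C_pe^{C\bar b}\big(\mathcal N(y^0)+\delta\big).
$$

*Proof.* Let $X_n=\mathcal N(y^n)^2$, which lies in $L^{p/2}$ by induction. By Proposition 6,
$$
\mathcal N(S_n(y^n+\xi_n))^2\le X_n+2\operatorname{Re}(y^n,\xi_n)_j+\Gamma_n(y^n,y^n)+C\tilde w_n^2X_n+C\mathcal N(\xi_n)^2.
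$$
Adding $S_nr_n$ increases the left side by at most $C\big(X_n^{1/2}\mathcal N(r_n)+\mathcal N(\xi_n)^2+\mathcal N(r_n)^2\big)$. Subtract conditional expectations and use assertion 3. This gives
$$
X_{n+1}\le\big(1+C\tau(1+b_n)\big)X_n+m_n+C\big(\mathcal N(\xi_n)^2+\zeta_n^2/\tau\big),
$$
where $\mathbb E_nm_n=0$ and $|m_n|\le2X_n^{1/2}\mathcal N(\xi_n)+C(|\tilde w_n|+\sqrt\tau)X_n$.

Put $\pi_n=\prod_{l<n}(1+C\tau(1+b_l))^{-1}$. Since $\pi_{n+1}$ is $\mathcal F_{t_n}$-measurable, the $\pi_{n+1}m_n$ are martingale differences. Let $x_n=\|\max_{l\le n}\pi_lX_l\|_{L^{p/2}}$. Then $\|\pi_{n+1}m_n\|_{L^{p/2}}\le C_p\sqrt\tau(x_n+\delta^2)$. The Burkholder and Minkowski inequalities give
$$
x_n^2\le C_p(X_0^2+\delta^4)+C_p\tau\sum_{l<n}x_l^2 .
$$
Conclude by Gronwall's lemma and the bound $\pi_n^{-1}\le e^{C(T+\bar b)}$. ∎

For $K\lesssim\tau^{-1/2}$, the norms $\mathcal N_j$ and $\|\cdot\|_j$ are uniformly equivalent on $V_K$. Lemma 7 therefore extends Poncet's linear stability estimate from $K\lesssim\tau^{-1/4}$ to $K\lesssim\tau^{-1/2}$, without tapering $B$.

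## 4. The exact solution

### 4.1 A pathwise lens transform

For an interval $I$ with left endpoint $t_I$, put $\beta_I(t)=t-t_I+W(t)-W(t_I)$. Let $\nu$ be the least integer $n\ge2$ such that each of the $n$ equal subintervals $I$ of $[0,T]$ satisfies $|I|\sup_I|\beta_I|\le1/32$.

For large $n$, failure requires $W$ to move by $n/(64T)$ within time $T/n$. The reflection principle therefore gives
$$
\mathbb P(\nu>n)\le Ce^{-cn^3}. \tag{4.1}
$$

On each of the $\nu$ intervals, define
$$
\gamma(t)=-\beta_I(t)-4\int_{t_I}^t\gamma^2,\qquad\rho(t)=\exp\Big(4\int_{t_I}^t\gamma\Big),\qquad\theta(t)=\int_{t_I}^t\rho^{-2}.
$$
Let $m=\sup_I|\beta_I|$. As long as $|\gamma|\le2m$, the first equation gives $|\gamma|\le m+16m^2|I|\le3m/2$. So $\gamma$ exists on all of $I$, with
$$|\gamma|\le C\nu,\qquad|\log\rho|\le1/4,\qquad\theta\le2T.$$

Define $v$ by
$$
u(t,x)=\rho(t)^{-d/2}e^{i\gamma(t)|x|^2}\,v\big(\theta(t),x/\rho(t)\big).
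$$
By the Stratonovich chain rule, $\psi=e^{-i\gamma|x|^2}u$ satisfies
$$
i\psi_t=-\Delta\psi-4i\gamma\,(x\cdot\nabla+d/2)\psi+\lambda|\psi|^2\psi .
$$
The dilation removes the first-order term, and we obtain
$$
iv_\theta+\Delta v=\lambda\rho^{2-d}|v|^2v,\qquad v(0)=u(t_I). \tag{4.2}
$$

For every integer $j$, the free group is bounded on $\Sigma^j$ for $|\theta|\le2T$. Multiplication by $e^{i\gamma|x|^2}$ has norm at most $C(1+|\gamma|)^{|j|}$ on $\Sigma^j$. Negative $j$ follow by duality. In particular, (4.2) is locally well posed in the algebra $\Sigma^s$.

Applying (2.5) and Gronwall's lemma on each interval, we get, for $t\le T$ with $t<T^*$,
$$
\|u(t)\|_s\le\|u_0\|_s\exp\Big(C\nu\log\nu+C\int_0^t|u|_\infty^2\Big). \tag{4.3}
$$
If $\lambda=0$, then for every integer $j$,
$$
\sup_{t\le T}\|u(t)\|_j\le e^{C_j\nu\log\nu}\|u_0\|_j . \tag{4.4}
$$

### 4.2 Exponential integrability

We use the following theorem of Dodson [D1, D2], with the dependence on the mass alone given by the reduction in [TVZ].

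> Let $\lambda=1$, or let $\lambda=-1$ and $\|v(0)\|<\|Q\|$. Then the $L^2$ solution of $iv_\theta+\Delta v=\lambda|v|^2v$ on $\mathbb R^2$ is global, and $\|v\|_{L^4(\mathbb R\times\mathbb R^2)}$ is bounded by a finite function of $\|v(0)\|$.

**Proposition 8.** Under the assumptions on $d,\lambda,u_0$ in Theorem 2, we have $T^*>T$ and $\Theta\le\exp(C\nu^2\log\nu)$, with $C$ depending also on $u_0$. By (4.1), $\Theta$ has moments of all orders.

*Proof.* By (4.3), it suffices to bound $\int_0^t|u|_\infty^2$ by $C\nu^2\log\nu$ for $t\le T$, $t<T^*$. On each interval $I$, the integral $\int|u|_\infty^2dt$ is comparable to $\int|v|_\infty^2d\theta$. Also $\|v(\theta)\|=\|u_0\|$.

*The case $d=1$.* On a $\theta$-interval $J$, the Strichartz estimate gives
$$
\|v\|_{L^4(J;L^\infty)}\le C\|u_0\|\big(1+|J|^{1/2}\|v\|_{L^4(J;L^\infty)}^2\big).
$$
By a continuity argument, the left side is at most $C$ when $|J|\le c(\|u_0\|)$. So each $I$ contributes at most $C$, and the total is at most $C\nu$.

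*The case $d=2$.* Now (4.2) is the standard cubic equation, so $\|v\|_{L^4L^4}\le C$. For $\lambda=0$ this is the Strichartz estimate.

Let $D$ be the identity, $\partial_l$, or $x_l+2i\theta\partial_l$. Then $D$ commutes with $i\partial_\theta+\Delta$, and $|D(|v|^2v)|\le3|v|^2|Dv|$. Divide the time interval into a bounded number of pieces on which $\|v\|_{L^4L^4}$ is small, and apply the Strichartz estimates on each. This gives
$$
\|v\|_{L^3L^6}\le C,\qquad\|v\|_{L^\infty\Sigma^1}+\|\nabla v\|_{L^4L^4}\le C\|v(0)\|_1 .
$$
Iterating over the $\nu$ intervals yields $\|u(t)\|_1\le(C\nu)^\nu\|u_0\|_1$.

Let $\Pi$ be a smooth Fourier cutoff at frequency $\kappa\ge2$. The kernel of $\Pi^2e^{i\theta\Delta}$ is bounded by $C\min(\kappa^2,|\theta|^{-1})$. The $TT^*$ argument and Young's inequality give
$$
\|\Pi e^{i\theta\Delta}f\|_{L^2([0,2T];L^\infty)}^2\le C\log\kappa\,\|f\|^2 .
$$
Since $\||v|^2v\|_{L^1L^2}=\|v\|_{L^3L^6}^3\le C$, Duhamel's formula gives $\|\Pi v\|^2_{L^2L^\infty}\le C\log\kappa$.

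By Morrey's inequality, $|(1-\Pi)v|_\infty\le C\kappa^{-1/2}\|\nabla v\|_{L^4}$. Taking $\kappa=2+\|v(0)\|_1^2$, we get
$$
\int|v|_\infty^2\,d\theta\le C\log(2+\|u(t_I)\|_1)\le C\nu\log\nu .
$$
Summing over the $\nu$ intervals completes the proof. ∎

## 5. Consistency

Let $M=\min(K,\tau^{-1/3})$. Assume that $M\ge50$ and that $\tau$ is small. Fix a smooth $\chi_0$ with values in $[0,1]$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Put
$$
\chi=\chi_0(A/M),\qquad\delta_k=\tau+M^{-(s-k)/2}.
$$
Then $\delta_k\le C\varepsilon_k$ and $\|(1-\chi)f\|_k\le C\delta_k\|f\|_s$.

**Proposition 9.** Let $\sigma\le T$ be a stopping time with $\sigma<T^*$ and $\|u(t)\|_s\le L$ on $[0,\sigma]$, where $L\ge1$. There are $\mathcal F_{t_{n+1}}$-measurable $\xi_n,\eta_n\in V_K$ with $\mathbb E_n\xi_n=0$ such that, on $\{t_{n+1}\le\sigma\}$,
$$
S_n^{-1}\chi u_{n+1}=\chi u_n-i\lambda\tau R_n^*Pg(u_n,u_{n+1})+\xi_n+\eta_n. \tag{5.1}
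$$
For $0\le k\le s-2$ and $p<\infty$, they satisfy
$$
\|\xi_n\|_{L^p(\Omega;\Sigma^k)}\le C_pL^5\sqrt\tau\,\delta_k,\qquad\|\eta_n\|_{L^p(\Omega;\Sigma^k)}\le C_pL^5\tau\,\delta_k .
$$
If $\lambda=0$, the same holds with $\sigma=T$ and with $\|u_0\|_s$ in place of $L^5$.

*Proof.* Measure time $t$ from $t_n$, and write $W_t$ for the Brownian increment. Put $w=w_n$, $r=s-k$, $f=-i\lambda|u|^2u$ and $f_n=f|_{t=0}$.

In all estimates, terms evaluated after time $\sigma$ are set to zero. This preserves adaptedness. By locality of stochastic integrals, it changes no identity on $\{t_{n+1}\le\sigma\}$. For the last assertion of the proposition, use (4.1), (4.4) and Hölder's inequality instead of stopping.

*Step 0: bookkeeping.* A *word* is a product of factors $A$ and $B$. If the words $X,X'$ have total length $m$, then for $l\ge0$,
$$
\|X\chi X'v\|_k\le C(1+M^{m+l-r/2})\|v\|_{s-2l}. \tag{5.2}
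$$
By (2.1), the operators $[B,\chi]$ and $[B,[B,\chi]]$ are uniformly bounded on $L^2$ and involve only eigenvalues comparable to $M$. Hence, for all real $j,j'$,
$$
\|[B,\chi]v\|_{j'}+\|[B,[B,\chi]]v\|_{j'}\le CM^{(j'-j)/2}\|v\|_j. \tag{5.3}
$$

Say that a random vector has *type $(j,m)$* if its $L^p(\Omega;\Sigma^k)$ norm is at most $C_pL^5\tau^{j/2}(1+M^{m-r/2})$. Call it *negligible* if that norm is at most $C_pL^5\tau\delta_k$, and write $\equiv$ for equality modulo negligible terms. Since $M\le\tau^{-1/3}$:

- type $(j,m)$ is negligible if $j\ge4$ and $3j-2m\ge6$;
- type $(j,j)$ has norm at most $C_pL^5\sqrt\tau\delta_k$ if $j\ge3$.

By Proposition 6, $R_n^*$ and $S_n^{-1}$ preserve these bounds.

*Step 1: the nonlinearity.* The chain rule gives
$$
u(t)=e^{-iW_tB}u_n+\int_0^te^{-i(W_t-W_{t'})B}(-iAu+f)(t')\,dt' .
$$
The integral is $O(L^3\tau)$ in $L^p(\Omega;\Sigma^{s-2})$ for every $p$. By Lemma 5, up to errors $O(L^5\tau)$ in the same space,
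$$
f(t)=e^{-iW_tB}f_n,\qquad-i\lambda g(u_n,u_{n+1})=\tfrac12(1+e^{-iwB})f_n .
$$
Taylor's formula then gives, in $L^p(\Omega;\Sigma^{s-4})$,
$$
f(t)=(1-iW_tB)f_n+O(L^5\tau),\qquad-i\lambda g(u_n,u_{n+1})=(1-\tfrac i2wB)f_n+O(L^5\tau). \tag{5.4}
$$

*Step 2: Itô–Taylor expansion.* In $\Sigma^{s-4}$ we have
$$du=G_1u\,dW+G_2u\,dt+f\,dt,\qquad G_1=-iB,\quad G_2=-iA-\tfrac12B^2.$$
Give weight $1$ to $dW$ and $w$, and weight $2$ to $dt$ and $\tau$. An iterated integral of weight $j$ contributes a factor $C_p\tau^{j/2}$ in $L^p$.

Define $U_{-1}=0$, $U_0=1$ and
$$
U_j(t)=\int_0^tG_1U_{j-1}\,dW+\int_0^tG_2U_{j-2}\,dt' .
$$
Then $U_j$ is a combination of words of length at most $j$, with coefficients of weight $j$. It has parity $(-1)^j$ under $W\mapsto-W$. By Itô's formula, its part not containing $A$ is $(-iW_tB)^j/j!$. The other words have length at most $j-1$. At $t=\tau$,
$$U_1=-iwB,\qquad U_2=-i\tau A-\tfrac12w^2B^2.$$

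Substitute the equation into itself until every remaining $u(\cdot)$ lies inside an iterated integral of weight $6$ or $7$. Then apply $\chi$. These remainders have type $(6,6)$ or $(7,7)$, and so are negligible.

Each substitution inside an integral of weight $j\le5$ also produces a term containing $f$. That term has type $(j+2,j)$, and is negligible for $j\ge2$. The terms with $j=0,1$ are
$$
\chi\int_0^\tau f\,dt-i\chi B\int_0^\tau\!\!\int_0^tf\,dt'\,dW_t\equiv\tau\chi(1-iwB)f_n .
$$
Here we used (5.4) and $\int_0^\tau W_t\,dt+\int_0^\tau t\,dW_t=\tau w$. The errors have types $(4,2)$ and $(5,3)$. Thus
$$
\chi u_{n+1}\equiv\chi\sum_{j=0}^5U_j(\tau)u_n+\tau\chi(1-iwB)f_n . \tag{5.5}
$$

*Step 3: the linear terms.* We have the exact expansions
$$
S_n^{-1}=1+2\sum_{j=1}^5(\tfrac i2H_n)^j+2R_n^*(\tfrac i2H_n)^6,\qquad R_n^*=1+\tfrac i2H_n+R_n^*(\tfrac i2H_n)^2 .
$$
The space $V_K$ contains all eigenfunctions with eigenvalue at most $2K$, and $M+24\le2K$. On the range of $\chi$ we may therefore drop the projections in these powers of $H_n$. We may also replace $\tilde w_n$ by $w$ in their coefficients, because the difference is smaller than every power of $\tau$ in every $L^p$.

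Terms of total weight $j\ge6$ have type $(j,j)$ and are negligible. Collecting the others by weight gives
$$
S_n^{-1}\chi\sum_{j=0}^5U_j(\tau)u_n\equiv\sum_{j=0}^5D_ju_n .
$$
Here $D_j$ has weight $j$ and parity $(-1)^j$, and is independent of $\mathcal F_{t_n}$. Since $[A,\chi]=0$,
$$
D_0=\chi,\qquad D_1=iw[B,\chi],\qquad D_2=-\tfrac12w^2[B,[B,\chi]].
$$
By (5.3), $D_2u_n$ is negligible and $D_1u_n$ satisfies the bound claimed for $\xi_n$.

For $j=3,4,5$, the terms of $D_ju_n$ containing $A$ have type $(j,j-1)$. By (5.3), moving $\chi$ past a factor $B$ in the other terms also costs a term of type $(j,j-1)$. Hence
$$
D_ju_n=c_j(iwB)^j\chi u_n+\text{type }(j,j-1),\qquad\sum_jc_jz^j=\frac{1+z/2}{1-z/2}\,e^{-z}=1+\frac{z^3}{12}+O(z^5). \tag{5.6}
$$
Because $c_4=0$, the vector $D_4u_n$ has type $(4,3)$ and is negligible. Set
$$
\xi_n=\mathbf 1_{\{t_n\le\sigma\}}(D_1+D_3+D_5)u_n . \tag{5.7}
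$$
It is conditionally centred by parity, and has the required size by Step 0.

*Step 4: the nonlinear terms.* Discard terms of type $(j+2,j)$ with $j\ge2$, and use (5.3). This gives
$$
\tau S_n^{-1}\chi(1-iwB)f_n\equiv\tau\chi f_n+i\tau w[B,\chi]f_n\equiv\tau\chi f_n .
$$
The vector $\tau(P-\chi)g(u_n,u_{n+1})$ is negligible. So (5.4) similarly gives
$$
-i\lambda\tau R_n^*Pg(u_n,u_{n+1})\equiv\tau R_n^*\chi(1-\tfrac i2wB)f_n\equiv\tau\chi f_n+\tfrac i2\tau w[B,\chi]f_n\equiv\tau\chi f_n .
$$
Define $\eta_n$ by (5.1) on $\{t_{n+1}\le\sigma\}$, and as zero elsewhere. Applying $S_n^{-1}$ to (5.5) shows that it is negligible. ∎

## 6. Proofs of the upper bounds

### Proof of Theorem 1

We may assume $\|u_0\|_s<L$. Let
$$
\sigma=T\wedge\inf\Big\{t:\ \|u(t)\|_s\ge L\ \text{ or }\int_0^t|u|_\infty^2\ge\log L\Big\}.
$$
Then $\sigma<T^*$, and $\sigma=T$ on $\{\Theta<L\}$.

Put $\Lambda=L^{a_1}$, where $a_1\ge1$ is chosen in Step 5. No constant in Steps 1–4 depends on $a_1$. The exponent $a$ is chosen last. Since $h\le L^{-a}$, $L\ge2$ and $\delta_0\le Ch^{1/3}$, a large $a$ makes each of the finitely many quantities $h^c\Lambda^C$ below as small as needed.

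*Step 1: the Gronwall coefficient.* The noise does not appear in the identity $\partial_t|u|^2=2\operatorname{Im}(\bar uAu)$. For $t,t'\le\sigma$ with $|t-t'|\le\tau$, the function $|u(t)|^2-|u(t')|^2$ therefore has $L^2$ norm at most $CL^2\tau$. Its $\Sigma^2$ norm is at most $CL^2$. By (2.4), its sup norm is at most $1$. Hence
$$b_n=(1+|u_n|_\infty^2)\mathbf 1_{\{t_n\le\sigma\}}$$
satisfies
$$
b_n\le CL^2,\qquad\tau\sum_nb_n\le C+\log L. \tag{6.1}
$$

*Step 2: one step.* Let $\Omega_n\in\mathcal F_{t_{n+1}}$ be the event that, for all $l\le n$,
$$
t_{l+1}\le\sigma,\qquad w_l=\tilde w_l,\qquad\mathcal N_s(\phi^l)\le\Lambda,\qquad\|\phi^l-u_l\|\le\Lambda\delta_0 .
$$
These events decrease with $n$. Work on $\Omega_n$, and consider the set $\{\psi\in V_K:\mathcal N_s(\psi)\le4\Lambda\}$, which is closed in $\Sigma^2$.

By Proposition 6, (2.3) and (2.7), the map (1.3) sends this set into the ball of radius $2\Lambda+C\tau\Lambda^3\le4\Lambda$. Its Lipschitz constant there, in $\Sigma^2$, is at most $C\tau\Lambda^2\le1/2$. So step $n$ succeeds and $\mathcal N_s(\phi^{n+1})\le4\Lambda$.

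Equation (1.2) gives $\|\phi^{n+1}-\phi^n\|\le C\tau^{1/3}\Lambda^3$. By (2.3) and (2.4), both $|\phi^{n+1}-\phi^n|_\infty$ and $|\phi^n-u_n|_\infty$ are at most $1$. Together with Step 1, this yields
$$
|\phi^n|_\infty^2+|\phi^{n+1}|_\infty^2+|u_n|_\infty^2+|u_{n+1}|_\infty^2\le Cb_n\qquad\text{on }\Omega_n. \tag{6.2}
$$

*Step 3: the top norm.* Define $y^0=\phi^0$ and
$$
y^{n+1}=S_n(y^n+r_n),\qquad r_n=-i\lambda\tau\mathbf 1_{\Omega_n}R_n^*Pg(\phi^n,\phi^{n+1}).
$$
On $\Omega_n$ we have $y^l=\phi^l$ for $l\le n+1$. By (2.7) and (6.2),
$$\mathcal N_s(r_n)\le C\tau b_n\big(\mathcal N_s(y^n)+\mathcal N_s(y^{n+1})\big).$$
Insert $\mathcal N_s(y^{n+1})\le2\mathcal N_s(y^n)+2\mathcal N_s(r_n)$, and absorb the last term using the smallness of $\tau L^2$. This gives $\mathcal N_s(r_n)\le C\tau b_n\mathcal N_s(y^n)$. By Lemma 7 and (6.1),
$$
\big\|\max_n\mathcal N_s(y^n)\big\|_{L^p}\le C_pL^{a_0}, \tag{6.3}
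$$
with $a_0$ independent of $p$ and $a_1$.

*Step 4: the error.* Take $\xi_n,\eta_n$ from Proposition 9. Define $z^0=(P-\chi)u_0$ and $z^{n+1}=S_n(z^n-\xi_n+r_n')$, where
$$
r_n'=-\mathbf 1_{\Omega_n}\Big(i\lambda\tau R_n^*P\big[g(\phi^n,\phi^{n+1})-g(u_n,u_{n+1})\big]+\eta_n\Big).
$$
By (5.1), on $\Omega_n$ we have $z^l=\phi^l-\chi u_l$ for $l\le n+1$.

Apply (2.8) and (6.2), with $\phi^l-u_l=z^l-(1-\chi)u_l$, and absorb $\mathcal N_k(z^{n+1})$ as in Step 3. For $k\le s-2$ we obtain $\mathcal N_k(r_n')\le C\tau b_n\mathcal N_k(z^n)+\zeta_n$, where
$$
\zeta_n=C\Big(\mathcal N_k(\eta_n)+\tau L^2\mathcal N_k(\xi_n)+\tau L^3\delta_k+\mathbf 1_{k\ge1}\,\tau L^2(\|z^n\|+\|z^{n+1}\|)\Big).
$$
Apply Lemma 7 first with $k=0$. The result controls the last term of $\zeta_n$, since $\delta_0\le\delta_k$, so we can then apply it with $k\ge1$. After enlarging $a_0$,
$$
\big\|\max_n\mathcal N_k(z^n)\big\|_{L^p}\le C_pL^{a_0}\delta_k\qquad(0\le k\le s-2). \tag{6.4}
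$$

*Step 5: conclusion.* By (3.1), (6.3), (6.4) and Markov's inequality, outside an event of probability at most $C_pL^{-p}$ we have, for all $n$ and all $k\le s-2$,
$$
w_n=\tilde w_n,\qquad\mathcal N_s(y^n)\le L^{a_0+1},\qquad\mathcal N_k(z^n)\le L^{a_0+1}\delta_k .
$$
Suppose these bounds hold and $\Theta<L$. Then $\|(1-\chi)u_n\|\le CL\delta_0$ for all $n$. Choose $a_1$ such that $L^{a_1}\ge L^{a_0+1}+CL$ for all $L\ge2$.

With this choice $\Omega_0$ holds, and $\Omega_n$ implies $\Omega_{n+1}$ for $n\le N-2$. So all steps succeed, and $y^n=\phi^n$ and $z^n=\phi^n-\chi u_n$ for all $n\le N$.

In particular, $\mathcal N_s(z^n)\le C\Lambda$ and $\|\phi^n\|_2\le C\Lambda$. By (2.2),
$$
\|\phi^n-u_n\|_k\le\|z^n\|_k+CL\delta_k\le C\Lambda\big(\delta_k+\tau^{s/4}K_*^{k/2}\big)\le L^a\varepsilon_k
$$
for $a$ large enough. ∎

### Proof of Theorem 2

By Theorem 1 and Proposition 8, for every $p'<\infty$,
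$$
\mathbb P(\mathcal E_k>L^a\varepsilon_k)\le C_{p'}L^{-p'}\qquad(2\le L\le h^{-1/a}).
$$
Hence $\min(\mathcal E_k/\varepsilon_k,1/h)$ is bounded in every $L^p$, and $\mathbb P(\mathcal E_k>\varepsilon_k/h)\le C_{p'}h^{p'}$ for every $p'$. Both statements are trivial if $h^{-1/a}<2$.

On the exceptional event we use conservation of mass. It gives $\mathcal E_0\le2\|u_0\|$ and
$$\mathcal E_k\le\Theta+(2dK)^{k/2}\|u_0\|.$$
The condition $K\le\tau^{-m}$ implies $K\le(2/h)^m$. Since $\varepsilon_k\ge ch^s$, Hölder's inequality with $p'$ large shows that the exceptional event contributes at most $C\varepsilon_k$. ∎

### Proof of Corollary 3

The table follows by substitution in the definition of $\varepsilon_k$. In every row, $s\ge6$ and $h\lesssim\tau^{1/4}$. For fixed $L$, Theorem 1 gives
$$
\limsup_{\tau\to0}\mathbb P(T<T^*,\ \mathcal E_k>CL^a\tau)\le\mathbb P(L\le\Theta<\infty)+C_1L^{-1},
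$$
and the right side tends to zero as $L\to\infty$.

For the almost sure statement, take $L=N^\gamma$ with $0<a\gamma<\min(1/4,1-\alpha)$. Take $p>1/\gamma$ and apply the Borel–Cantelli lemma. The last statement follows from Theorem 2. ∎

## 7. Proof of Theorem 4

Here $M=\tau^{-1/3}$.

*Step 1: a lower bound for the linear problem.* Let $\lambda=0$, and let $u_0$ be an $L^2$-normalised Hermite function with eigenvalue $\mu$. Assume
$$\vartheta^{-1}\le\mu\le\vartheta M,$$
where the small constant $\vartheta$ is fixed below. Put $\varrho=\tau\mu^3$ and $\tilde\phi^n=S_{n-1}\cdots S_0u_0$. We claim that
$$
\max_n\mathbb E\|\tilde\phi^n-u_n\|^2\ge c\varrho^2. \tag{7.1}
$$

In this step, sizes are measured in $L^2(\Omega;L^2)$. The vectors $\xi_n,\eta_n$ of Proposition 9 do not depend on $s$, and $\|u_0\|_s=\mu^{s/2}$. We may therefore use the estimates of Section 5 with $k=0$ and any $s$. Taking $s=6$ gives $\xi_n=O(\sqrt\tau\varrho)$ and $\eta_n=O(\tau\varrho)$. In (5.6) and (5.7):

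- $D_1u_n$ and $w_n^3B^3(1-\chi)u_n$ are $O(\sqrt\tau\varrho\,\mu/M)$, using $s=8$;
- the remainder of type $(3,2)$ is $O(\sqrt\tau\varrho/\mu)$, using $s=4$;
- $D_5u_n$ is $O(\sqrt\tau\varrho/M)$, using $s=6$.

Hence
$$\xi_n=\tfrac1{12}(iw_nB)^3u_n+O(\vartheta\sqrt\tau\varrho).$$

We have $\langle Bu_0,u_0\rangle=\mu/2$ and $|\frac d{dt}\langle Bu,u\rangle|=|\langle[A,B]u,u\rangle|\le C\|u\|_1^2$. By (4.4), there is $t_*\in(0,T)$, independent of $\mu$, with $\mathbb E\langle Bu(t),u(t)\rangle\ge\mu/4$ for $t\le t_*$. Jensen's inequality gives $\mathbb E\|B^3u(t)\|^2\ge(\mu/4)^6$ for these $t$. So, for small $\vartheta$,
$$\mathbb E\|\xi_n\|^2\ge c\tau\varrho^2\qquad(t_n\le t_*).$$

Let $z^n=\tilde\phi^n-\chi u_n$ and $Z^2=\max_n\mathbb E\|z^n\|^2$. Then $z^0=0$ and $z^{n+1}=S_n(z^n-\xi_n-\eta_n)$. Since $S_n$ is unitary and $\mathbb E_n\xi_n=0$,
$$
\mathbb E\|z^{n+1}\|^2\ge\mathbb E\|z^n\|^2+\mathbb E\|\xi_n\|^2-C\tau\varrho\,(Z+\sqrt\tau\varrho).
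$$
Summing over $t_n\le t_*$ gives $Z^2+C\varrho Z\ge(c-C\sqrt\tau)\varrho^2$. Thus $Z\ge c\varrho$ for small $\tau$, with $c$ independent of $\vartheta$.

Finally, $(1-\chi)u_n=O(\mu^4M^{-4})=O(\vartheta\varrho)$. Fixing $\vartheta$ small proves (7.1).

*Step 2: part (b).* Fix an eigenvalue $\mu\ge\vartheta^{-1}$. Both $\phi^n$ and $\tilde\phi^n$ have norm one, and they agree outside the event in (3.1). So (7.1) gives (b).

*Step 3: part (a).* Choose an eigenvalue $\mu\in[\vartheta M/2,\vartheta M]$. Let $u_0$ be a corresponding Hermite function, scaled so that $\|u_0\|_s=1$. Then $\|u_0\|=\mu^{-s/2}\to0$ as $\tau\to0$.

Let $\tilde u$ be the solution of the linear equation with this datum, and put $\tilde\phi^n=S_{n-1}\cdots S_0u_0$. By (7.1), for some $n$ the variable $\|\tilde u_n-\tilde\phi^n\|^2/\|u_0\|^2$ has mean at least $c$. It is bounded by $4$. The two vectors have equal norms, so there is $c_1>0$ such that, with probability at least $c_1$,
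$$
\operatorname{Re}\langle\tilde u_n-\tilde\phi^n,\tilde u_n\rangle=\tfrac12\|\tilde u_n-\tilde\phi^n\|^2\ge c_1\|u_0\|^2. \tag{7.2}
$$

Now let $u$ and $\phi$ solve the nonlinear problems with datum $u_0$. By (2.4),
$$|u(t)|_\infty^2\le C\|u_0\|^{1/2}\|u(t)\|_s^{3/2}.$$
Fix $\nu_0$. On $\{\nu\le\nu_0\}$ and for small $\tau$, a continuity argument in (4.3) gives $T^*>T$, $\int_0^T|u|_\infty^2\le1$ and $\Theta\le C(\nu_0)$. Thus $\Theta$ is bounded in probability as $\tau\to0$.

By Theorem 1, all steps succeed with probability tending to one, and $\max_l\|\phi^l\|_2$ is bounded in probability. By (2.4), both $\sup_{t\le T}|u(t)|_\infty$ and $\max_l|\phi^l|_\infty$ tend to zero in probability. The linear propagators are unitary, so the continuous and discrete Duhamel formulas give
$$
\big(\|u_n-\tilde u_n\|+\|\phi^n-\tilde\phi^n\|\big)/\|u_0\|\to0\qquad\text{in probability}.
$$

By (4.4), for a suitable constant $C$ we have $\|\tilde u_n\|_{-k}\le C\mu^{-k/2}\|u_0\|$ outside an event of probability $c_1/4$. Combining these facts with (7.2), for small $\tau$ we obtain, with probability at least $c_1/2$, that $T<T^*$ and
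$$
\tfrac12c_1\|u_0\|^2\le\operatorname{Re}\langle u_n-\phi^n,\tilde u_n\rangle\le C\,\mathcal E_k\,\mu^{-k/2}\|u_0\| .
$$
On this event, $\mathcal E_k\ge c\mu^{-(s-k)/2}\ge c\tau^{(s-k)/6}$. ∎

## References

[BC] C.-E. Bréhier, D. Cohen, *Analysis of a splitting scheme for a class of nonlinear stochastic Schrödinger equations*, arXiv:2007.02354.

[C] R. Carles, *Nonlinear Schrödinger equation with time dependent potential*, Commun. Math. Sci. 9 (2011).

[CHLZ] J. Cui, J. Hong, Z. Liu, W. Zhou, *Strong convergence rate of splitting schemes for stochastic nonlinear Schrödinger equations*, J. Differential Equations 266 (2019); arXiv:1701.05680.

[dBF] A. de Bouard, R. Fukuizumi, *Stochastic fluctuations in the Gross–Pitaevskii equation*, Nonlinearity 20 (2007); and *Representation formula for stochastic Schrödinger evolution equations and applications*, Nonlinearity 25 (2012).

[D1] B. Dodson, *Global well-posedness and scattering for the defocusing, $L^2$-critical, nonlinear Schrödinger equation when $d=2$*, Duke Math. J. 165 (2016); arXiv:1006.1375.

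[D2] B. Dodson, *Global well-posedness and scattering for the mass critical nonlinear Schrödinger equation with mass below the mass of the ground state*, Adv. Math. 285 (2015); arXiv:1104.1114.

[HMZ] J. Hong, L. Miao, L. Zhang, *Convergence analysis of a symplectic semi-discretization for stochastic NLS equation with quadratic potential*, arXiv:1704.01268.

[LNL] J. Li, X. Niu, C. Li, *Strong convergence rate of the implicit midpoint method for stochastic KdV equations*, arXiv:2610.17600.

[P] R. Poncet, *Numerical analysis of the Gross–Pitaevskii equation with a randomly varying potential in time*, arXiv:1701.05834.

[SW] B. Simon, T. Wolff, *Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians*, Comm. Pure Appl. Math. 39 (1986).

[TVZ] T. Tao, M. Visan, X. Zhang, *Minimal-mass blowup solutions of the mass-critical NLS*, Forum Math. 20 (2008).
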